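\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vr}{V_\mathrm{rms}}
\newcommand{\Vf}{V_\mathrm{free}}
\newcommand{\se}{\sigma_\mathrm{eff}}

\begin{document}

\title{Holding the peaks of colored fat-tailed noise in a piezoelectric harvester: A mechanical diode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of a Woods--Saxon oscillator driven by colored noise with tail parameter $q$ have indicated that its piezoelectric output $\Vr$ is set by the rms force $\se$. We prove that, for $1<q<5/3$, no Woods--Saxon well and no convex potential yields more than a constant times $\se$, however long the load time constant $\tau_p$. We then exceed this limit by an unbounded factor in the same inertial model. A sawtooth potential acts as a peak detector, and its $\Vr$ grows as $\tau_p^{(q-1)/(q+1)}$ with an explicit prefactor. A double well reaches the same exponent with a finite rms stroke. In the overdamped limit the sawtooth is asymptotically optimal among potentials of short period, and within $19\%$ of the optimum among all potentials of small depth.
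\end{abstract}

\section{Introduction}

A sensor that must run for years without maintenance has to live off the motion around it. That motion is often far from Gaussian: in a road vehicle, for instance, weak vibration alternates with strong bursts \cite{khov}. How much a passive device can gain from such bursts is therefore a basic design question.

Nonlinear oscillators were put forward as wide-band harvesters in Refs.~\cite{cottone,gamma}, but their advantage is not automatic. Under white noise, and with mild restrictions on the parameters, a linear device can match the upper bound that Halvorsen derived for nonlinear ones \cite{halv}. Linear harvesters have been analyzed under colored noise \cite{mendez} and colored L\'evy noise \cite{giul}, and monostable ones have been compared under Ornstein--Uhlenbeck noise \cite{pena17}. Hosseinloo and Turitsyn \cite{ht} derived power limits for general forcing and proposed a latch to approach them.

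The work closest to this one is that of Deza \emph{et al.} \cite{deza} and Pe\~na Rossell\'o \emph{et al.} \cite{source}. They drove a Woods--Saxon oscillator with a noise whose tails fatten as $q$ rises above 1, and found numerically that $\Vr$ is an increasing function of the rms force $\se$. They interpreted the well as a selector of large excursions, and illustrated the idea with a Zener diode. We keep their model and their measure of performance, but turn to multistable potentials, for two reasons:
\begin{enumerate}
\item A single well forgets an excursion as soon as it is over. The mass comes back, and the voltage falls with it.
\item The load remembers for a time $\tau_p$, much longer than the correlation time $\tau$ of the noise. The largest excursion in that time is of order $(\tau_p/\tau)^{(q-1)/(q+1)}$. A potential that held the mass at its farthest position would sustain a voltage of that order.
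\end{enumerate}

The ingredients of this idea are known. Sawtooth potentials rectify colored noise \cite{magn}, including the noise used here \cite{bouzat}. Finely corrugated potentials produce dry friction \cite{acj}, and mechanical rectifiers are used in harvesting \cite{zuo}. What is new, to our knowledge, is the resulting power law for $\Vr$ with its prefactor, its proof in the presence of inertia, and the upper bounds that measure it against the earlier designs and against the optimum.

\section{The model}

The device of Ref.~\cite{source} obeys
\begin{gather}
m\ddot x=-U'(x)-\gamma\dot x-K_vV+\sigma\eta,\qquad \dot V=K_c\dot x-V/\tau_p,\label{eq:phys}\\
\tau\dot\eta=-\frac{\eta}{1+\tau(q-1)\eta^2/2}+\xi(t),\qquad\langle\xi(t)\xi(t')\rangle=2\delta(t-t'),\nonumber
\end{gather}
with $\xi$ Gaussian. We take $m\ge0$, $\gamma>0$ and $1<q<5/3$. This is the fat-tailed range in which the rms force $\se=\sigma\sqrt{2/[\tau(5-3q)]}$ is finite.

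We measure time in units of $\tau$, $\eta$ in $\tau^{-1/2}$, forces in $\sigma/\sqrt\tau$, $V$ in $\sigma/(K_v\sqrt\tau)$ and $x$ in $\sigma/(K_cK_v\sqrt\tau)$. From now on $m$ and $\gamma$ stand for $m/(K_cK_v\tau^2)$ and $\gamma/(K_cK_v\tau)$. Put
\[
\ve=\frac{\tau}{\tau_p},\qquad \nu=\frac2{q-1}>3,\qquad\alpha=\nu+1=\frac{q+1}{q-1}>4 .
\]
With $v=\dot x$ and $B$ a standard Brownian motion, the model becomes
\begin{gather}
m\dot v=-U'(x)-\gamma v-V+\eta,\qquad\dot V=v-\ve V,\label{eq:red}\\
d\eta=-b(\eta)\,dt+\sqrt2\,dB,\qquad b(\eta)=\frac{\eta}{1+\eta^2/\nu}.\nonumber
\end{gather}
The noise is stationary, with variance $\se^2=\nu/(\nu-3)$ and density
\[
\rho(y)=\rho_0\Big(1+\frac{y^2}\nu\Big)^{-\nu/2},\qquad
\rho_0=\frac{\Gamma(\nu/2)}{\sqrt{\pi\nu}\;\Gamma((\nu-1)/2)} .
\]

The initial state of the device is deterministic and arbitrary. The potential is bounded below, and $U'$ is locally Lipschitz.\footnote{The Woods--Saxon force has a tiny jump at $x=0$. Our argument for it uses only a bound on $|U'|$, so it applies to any non-anticipating solution and to any smoothing of the jump.} Solutions exist for all times, because the energy $E=mv^2/2+U(x)+V^2/2$ obeys
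\begin{equation}\label{eq:E}
\dot E=-\gamma v^2-\ve V^2+\eta v .
\end{equation}
Performance is measured by $\Vr^2=\lim_{T\to\infty}T^{-1}\int_0^T\langle V^2\rangle\,dt$. Our upper bounds hold for the limit superior and our lower bounds for the limit inferior, so the limit need not be assumed to exist. The letters $c$ and $C$ denote positive constants that may change from line to line.

\paragraph{Linear response.}
Let $\Vf$ be the voltage for $U=0$. Then
\begin{equation}\label{eq:lin}
V=\Vf-h*U'(x),\qquad \hat h(s)=\frac1{(ms+\gamma)(s+\ve)+1},
\end{equation}
where $h$ decays exponentially, uniformly as $\ve\to0$. A similar formula holds for $v$.

With a spring $U=kx^2/2$, $k>0$, the characteristic polynomial is $(ms^2+\gamma s+k)(s+\ve)+s$. One root is $-\ve k/(k+1)+O(\ve^2)$, and it enters the impulse responses with a residue $O(\ve)$. The other roots stay away from the imaginary axis. Hence the unforced motion of $(x,v,V)$ and the $L^1$ norms of its impulse responses are bounded uniformly as $\ve\to0$.

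\paragraph{Peaks of the noise.}
An ideal peak detector with decay rate $\ve$ would give the output
\[
M(t)=\sup_{s\ge0}e^{-\ve s}\eta(t-s).
\]
Let $\bar M$ be the same quantity for $|\eta|$. Both have the scale
\begin{equation}\label{eq:H}
H=\big(\rho_0\,\nu^{\nu/2}/\ve\big)^{1/\alpha}.
\end{equation}
A \emph{cycle} of $\eta$ starts at 0, runs until $|\eta|=1$, and ends at the next zero. Cycles are independent, identically distributed and symmetric under $\eta\to-\eta$. The next lemma follows the classical treatment of the extremes of a diffusion \cite{berman,davis}.

\begin{lemma}\label{lem:noise}
\emph{(a)} Multiply times by $\ve$ and divide heights by $H$. As $\ve\to0$, the positive and the negative peaks of the cycles converge to two independent Poisson processes. In each, peaks of size above $y$ occur at rate $\alpha y^{-\alpha}$.

\emph{(b)} For $y\ge1$, $P(\max_{[0,T]}|\eta|>y)\le C(y^{2-\alpha}+Ty^{-\alpha})$.

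\emph{(c)} As $\ve\to0$, $P(M\le yH)\to e^{-y^{-\alpha}}$ and $P(\bar M\le yH)\to e^{-2y^{-\alpha}}$. A moment of $\bar M/H$ of some order greater than 2 stays bounded. Consequently
\[
\langle M^2\rangle^{1/2}\sim\Theta H,\qquad\langle\bar M^2\rangle^{1/2}\sim2^{1/\alpha}\Theta H,\qquad\Theta=\sqrt{\Gamma(1-2/\alpha)} .
\]
\end{lemma}

\begin{proof}
The scale function is $S(y)=\int_0^ydz/\rho(z)$. Starting from $u\in(0,y)$, the noise reaches $y$ before 0 with probability $S(u)/S(y)$ \cite{bs}. Note that $\rho(y)S(y)\le y$ and that $\ve S(yH)\to y^\alpha/\alpha$.

The two stages of a cycle have mean durations $\int_0^1\rho(z)^{-1}\int_0^z\rho\;dz$ and $\int_0^1\rho(z)^{-1}\int_z^\infty\rho\;dz$, which add up to $S(1)/2$. A cycle exceeds $y>1$ with probability $S(1)/[2S(y)]$. Such cycles thus occur at rate $1/S(y)$. Part (a) follows from the Poisson limit for independent trials and the law of large numbers for the durations.

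Before its first zero, $|\eta|$ exceeds $y$ with probability
\[
\int\rho(u)\min\{1,S(|u|)/S(y)\}\,du\le Cy^{2-\alpha}.
\]
On average at most $C(1+T)$ cycles start in $[0,T]$, and Wald's identity gives (b).

Splitting the past into windows of length $1/\ve$, part (b) bounds the moments of $\bar M/H$ of every order below $\alpha-2$, and $\alpha-2>2$. Restricting the supremum in $M$ to $s\le R/\ve$ changes it by at most $e^{-R}\bar M(t-R/\ve)$. By (a), the restricted supremum is below $yH$ with limiting probability $\exp[-\int_0^R\alpha(ye^s)^{-\alpha}ds]$. Now let $R\to\infty$. For $\bar M$ the rate is doubled.
\end{proof}

\section{Analytical results}

The first theorem fixes the benchmark. It covers linear springs, even-power wells and the Woods--Saxon family.

\begin{theorem}\label{th:single}
\emph{(a)} For every convex potential and every $\ve>0$,
\[
\Vr\le\Big(\tfrac12+\sqrt{\tfrac14+m/\gamma^2}\,\Big)\se .
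\]
\emph{(b)} Suppose that $|U'(x)|\le Ae^{-|x|/a}$ for some $A,a>0$, as holds for every Woods--Saxon well $U=-V_0/[1+e^{(|x|-r)/a}]$. Then $\Vr$ is exactly the same as for $U=0$. In particular, it obeys the bound in \emph{(a)}.
\end{theorem}

To go beyond this benchmark we take $U(x)=H^2\varphi(x/H)$, with one of two shapes $\varphi$. The \emph{sawtooth} has a small parameter $\delta$:
\begin{equation}\label{eq:saw}
\varphi'(X)=\delta-\Big(\delta+\frac1\delta\Big)\Big(1-\frac{\mathrm{dist}(X,\delta\mathbb Z)}w\Big)^{+},\qquad w=\frac{\delta^3}{1+\delta^2}.
\end{equation}
The force has zero mean, so $\varphi$ has period $\delta$, and its depth $\sup\varphi-\inf\varphi$ is at most $\delta^2$. It resists forward motion with a force of at most $\delta$, and backward motion with a force of up to $1/\delta$. The \emph{double well} has a small parameter $w$:
\begin{equation}\label{eq:dw}
\varphi'(X)=\begin{cases}-X/w,&|X|\le w,\\ X/w-2\,\mathrm{sgn}X,&|X|\ge w.\end{cases}
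\end{equation}

\begin{theorem}\label{th:main}
Fix $m\ge0$, $\gamma>0$ and $1<q<5/3$.

\emph{(a)} For every sufficiently small $\delta$, and all sufficiently small $\ve$ (depending on $\delta$), the sawtooth gives
\[
\limsup_{t\to\infty}\big\langle[V(t)-M(t)]^2\big\rangle^{1/2}\le9\delta H,\qquad|\Vr-\Theta H|\le10\,\delta H .
\]
\emph{(b)} For every sufficiently small $w$ there are $c,C>0$ such that, for all small $\ve$, the double well gives $cH\le\Vr\le CH$ and $\limsup_{t\to\infty}\langle x^2\rangle^{1/2}\le CH$.
\end{theorem}

Letting $\delta$ tend to zero slowly as $\tau_p\to\infty$, and restoring the units of Eq.~\eqref{eq:phys}, we obtain the main result:
\begin{equation}\label{eq:main}
\Vr\sim\sqrt{\Gamma\Big(\frac{3-q}{q+1}\Big)}\;\frac{\sigma}{K_v\sqrt\tau}\,
\Big(\rho_0\,\nu^{\nu/2}\,\frac{\tau_p}{\tau}\Big)^{\frac{q-1}{q+1}} .
\end{equation}
The right-hand side is independent of $m$, $\gamma$ and $K_c$. For $q=3/2$ it is about $0.85\,(\tau_p/\tau)^{1/5}\se/K_v$. At equal load and equal noise, the delivered power exceeds that of every device in Theorem~\ref{th:single} by a factor of order at least $(\tau_p/\tau)^{2(q-1)/(q+1)}$. This holds even if those devices are retuned for each $\tau_p$.

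Without inertia, the law \eqref{eq:main} has a converse.

\begin{theorem}\label{th:opt}
Let $m=0$. As $\ve\to0$, the following bounds hold, with $o(1)$ independent of the potential.

\emph{(a)} If $U$ has depth at most $V_0$, then $\Vr\le[2^{1/\alpha}\Theta+o(1)]H+2\sqrt{V_0}$.

\emph{(b)} If $U$ has period $\ell$ and any depth, then $\Vr\le[\Theta+o(1)]H+\ell$.
\end{theorem}

The sawtooth leading to Eq.~\eqref{eq:main} has period $o(H)$ and depth $o(H^2)$. For $m=0$ it is therefore asymptotically optimal, prefactor included, among potentials of period $o(H)$. Among all potentials of depth $o(H^2)$ it is optimal up to the factor $2^{1/\alpha}<2^{1/4}<1.19$.

\section{Response of a single well}

\paragraph{Proof of Theorem~\ref{th:single}(a).}
We use the monotonicity of $U'$ in the manner of Zames and Falb \cite{zf}. Put $Q=x-V$, so that $\dot Q=\ve V$, and
\[
J=mvV+\tfrac12(\gamma+m\ve)V^2+U(Q)/\ve .
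\]
Equation~\eqref{eq:red} gives
\[
\dot J=mv^2-(1+\gamma\ve+m\ve^2)V^2+\eta V-V[U'(x)-U'(Q)] .
\]
The last term is nonpositive, since $U$ is convex and $V=x-Q$. With Eq.~\eqref{eq:E},
\[
\frac d{dt}\Big(J+\frac{2m}\gamma E\Big)\le-mv^2+\frac{2m}\gamma\eta v-V^2+\eta V\le\frac m{\gamma^2}\eta^2-V^2+\eta V .
\]
The function on the left is bounded below, because $m^2v^2/\gamma+mvV+\gamma V^2/2\ge0$. Averaging and using the Cauchy--Schwarz inequality, we get $\Vr^2\le m\se^2/\gamma^2+\se\Vr$. This is the claim. \qed

\paragraph{Proof of Theorem~\ref{th:single}(b).}
Here all parameters, including $\ve$, are fixed. By Eq.~\eqref{eq:lin} it suffices to show that the time average of $\langle U'(x)^2\rangle$ vanishes. The second moments of $v$, $V$ and $\eta$ are bounded in time. So it is enough to prove, for each $R\ge1$, that the mean fraction of time spent in
\[
\mathcal K=\{|x|,|v|,|V|,|\eta|\le R\}
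\]
is zero.

Start in $\mathcal K$ at time 0, and let $\mathcal A(t)=\int_0^t\eta$. The impulse response of $x$ is $h+\ve\int_0^th$, which tends exponentially to $g=\ve/(1+\gamma\ve)>0$. Hence
\begin{equation}\label{eq:xlow}
x(t)\ge g\mathcal A(t)-C\Big(1+\max_{[0,t]}|\eta|+\int_0^t|U'(x)|\,ds\Big).
\end{equation}
We construct a noise event that throws the mass out of the well and keeps it out. Let $y$ be large.

\emph{Launch.} The Green function of $\eta$, killed at 0 and $y$, satisfies $G(u,z)\le\rho(z)S(\min\{u,z\})$ \cite{bs}. The mean exit time from $(0,y)$ is therefore at most $\int_0^y\rho S\le y^2/2$. The same bound holds from $u=1$ conditionally on exit at $y$, since that mean is $\int G(1,z)S(z)\,dz/S(1)$. Consider four successive stages.
\begin{enumerate}
\item The noise reaches 1 within unit time, with $|\eta|\le R+1$. This has probability at least $c$.
\item It reaches $y$ before 0, within time $y^2$. By Markov's inequality this has probability at least $S(1)/[2S(y)]\ge cy^{-\alpha}$.
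\item It stays in $[y/2,2y]$ for a time $y^2$. This has probability at least $c$, by Brownian scaling and Girsanov's theorem, as $|b|\le2\nu/y$ there.
\item It reaches 0 before $4y$, within time $32y^2$. This has probability at least $1/4$, as $S(2y)\le S(4y)/2$.
\end{enumerate}
So, with probability at least $cy^{-\alpha}$, the noise returns to zero at a time $t_1\le35y^2$, with $\mathcal A(t_1)\ge y^3/3$ and $\max_{[0,t_1]}|\eta|\le4y$.

\emph{Persistence.} Fix a small $\beta>0$. Call a cycle tame if its height and the duration of its first stage are both at most $\beta y^3$. A cycle fails to be tame with probability $O(y^{-3\alpha})$. Thus the next $n=\lfloor y^{3\alpha}\rfloor$ cycles are all tame with probability at least $c$.

Given this, their areas are still independent and symmetric. By Sparre Andersen's theorem \cite{feller}, the first $n$ partial sums of such variables are all nonnegative with probability at least $\binom{2n}{n}4^{-n}\ge1/(2\sqrt n)$. The $n$ cycles last at least $cn$, except with exponentially small probability. In the second stage of a cycle $\mathcal A$ is monotone, so on this event $\mathcal A\ge(1/3-\beta)y^3$ throughout $[t_1,t_1+cn]$.

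For $\beta$ small, Eq.~\eqref{eq:xlow} now gives
\[
x(t)\ge2c'y^3-C\int_{t_1}^t|U'(x)|\,ds
\]
on that interval, with $c'>0$. As long as $x\ge c'y^3$, the integral is at most $Cne^{-c'y^3/a}$, which tends to zero. By continuity, $x\ge c'y^3>R$ on the whole interval.

\emph{Counting.} Let $T_1=35y^2$ and $T_2=cy^{3\alpha}$. Let $\mathcal E_t$ be the event that the state lies in $\mathcal K$ at time $t$ and $x>R$ on $[t+T_1,t+T_2]$. We have shown that
\[
P(\mathcal E_t)\ge cy^{-5\alpha/2}P(\text{state in }\mathcal K\text{ at time }t).
\]
Within a window of length $T_2$, the events $\mathcal E_t$ and $\mathcal E_{t'}$ exclude each other if $|t-t'|\ge T_1$. Hence $\int P(\mathcal E_t)\,dt\le T_1$ over any such window. The mean fraction of time in $\mathcal K$ is therefore at most $Cy^{5\alpha/2}T_1/T_2=Cy^{2-\alpha/2}$. As $\alpha>4$, this tends to zero when $y\to\infty$. \qed

\paragraph{The dependence on $\se$.}
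The noise is reversible, so its covariance has the form $\int e^{-\omega|t|}\mu(d\omega)$, where $\mu\ge0$ has mass $\se^2>1$ and $\int\omega\,d\mu=1$. With $k_0=1+\gamma\ve$ and $\gamma_0=\gamma+m\ve$, Theorem~\ref{th:single}(b) and Eq.~\eqref{eq:lin} give, for every Woods--Saxon well,
\[
\Vr^2=\int\frac{\gamma_0+m\omega}{k_0\gamma_0\,(m\omega^2+\gamma_0\omega+k_0)}\,\mu(d\omega).
\]
The parameters of Ref.~\cite{source} are $m=10^{-2}$, $\gamma=10^{-1}$ and $\ve=10^{-3}$ in our units. For them, $k_0^2$ times the integrand lies between $1-0.034\,\omega$ and 1. Thus
\[
0.98\,\se\le\Vr\le\se\qquad\text{for all }1<q<5/3 .
\]
At long times the reported dependence on $\se$ alone therefore holds to within $2\%$, but the well plays no part in it. Escape from a deep well may of course take far longer than a simulation.

\section{Operation of an (imperfect) mechanical diode}

An inertial mass can cross a barrier on its kinetic energy. It can also linger on top of one and fall backward later. We first show that neither effect spoils the rectification.

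Put $X=x/H$, $Z=V/H$, $f=\eta/H$, $Y=X-Z$ and $\chi=Y+f$. Then
\begin{equation}\label{eq:X}
m\ddot X+\gamma\dot X=-\Phi_\chi'(X),\qquad\Phi_\chi(X)=\varphi(X)+\tfrac12(X-\chi)^2,\qquad\dot Y=\ve Z .
\end{equation}
The transducer thus acts as a spring pulling toward the slowly moving point $\chi$, with load $X-\chi=Z-f$.

Both shapes divide the line into closed \emph{cells}, where $\varphi''\ge0$, and open \emph{brinks}, where $\varphi''=-\Lambda$. For the sawtooth the cells are $[n\delta,(n+1)\delta-w]$, and $\Lambda=(\delta+1/\delta)/w$. For the double well they are $X\le-w$ and $X\ge w$, and $\Lambda=1/w$. We take $\delta$ or $w$ so small that $\Lambda>1+m\nu^2+\gamma\nu$. The shape is then fixed, $o(1)$ refers to $\ve\to0$, and $L=\ln H$.

\begin{lemma}\label{lem:quiet}
Fix $F,R'>0$, and let $I$ be any sufficiently late time window of length $R'/\ve$. Outside an event of probability $o(1)$, the condition $\max_I|f|\le F$ implies the following, with uniform error terms.

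\emph{(a)} $Z$, $\dot X$ and $\varphi'(X)$ are bounded on $I$, independently of $\ve$. For the sawtooth with $F=1/(4\delta)$, $|Z|\le C_0/\delta$, where $C_0$ does not depend on $\delta$.

\emph{(b)} There are \emph{quiet times} $t_j\in I$, leaving no gap longer than $L^6$, at which $X$ lies in a cell and
\[
m\dot X^2=o(1),\qquad\varphi'(X)+Z-f=o(1).
\]
Across each gap, $f$ and $\chi$ vary by $o(1)$. For all but a fraction $o(1)$ of $I$, $Z$ is within $o(1)$ of its value at a quiet time at most $L^2$ away.

\emph{(c)} Let $p=X(t_j)$ and $\Phi=\Phi_{\chi(t_j)}$. During the following gap, $\Phi(X)\le\Phi(p)+o(1)$. In that time $X$ can reach an endpoint of the cell of $p$ only if $p$ is within $o(1)$ of that endpoint.
\end{lemma}

\begin{proof}
\emph{Bounds.} For the sawtooth, $|\varphi'|\le1/\delta$. For the double well, $|\varphi'(X)-X/w|\le2$. In each case the system is one of the linear systems of Sec.~2, driven by $f$ and by a bounded force. At the start of $I$, the response to $f$ has mean square $O(H^{-2})$. Inside $I$ the whole forcing is bounded. This gives (a).

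Since $|b|\le\sqrt\nu/2$, Gaussian tail bounds show that, with probability $1-o(1)$, $f$ varies by at most $H^{-1/2}$ over every subinterval of length $L^6$. By (a) and $\dot Y=\ve Z$, $\chi$ then varies by at most $2H^{-1/2}$.

\emph{No balancing on a brink.} Cut $I$ into pieces of length $T=L^2$. On a brink, $\varphi'(X)=-\Lambda(X-X_*)$ for some $X_*$. Let $\lambda>0$ solve
\[
\frac\Lambda\lambda-\frac1{\lambda+\ve}=\gamma+m\lambda .
\]
Then $\Lambda-1\le m\lambda^2+\gamma\lambda\le\Lambda$, so $\lambda$ is bounded and $\lambda>\nu$. Direct substitution shows that, on the brink,
\[
\zeta=\lambda m\dot X+\Lambda(X-X_*)-\frac{\lambda Z}{\lambda+\ve}+f
\quad\text{obeys}\quad d\zeta=\lambda\zeta\,dt+df .
\]
Suppose that $X$ stays on one brink during a piece, say $[0,T]$. By (a), $\zeta(T)$ is bounded, so
\[
\Big|H\zeta(0)+\int_0^Te^{-\lambda s}d\eta\Big|\le CHe^{-\lambda T}.
\]
Condition on the past at time 0. If $\eta$ had no drift, the integral would be Gaussian with variance bounded below, and this event would have probability at most $CHe^{-\lambda T}$. The Girsanov density that restores the drift has second moment at most $e^{\nu T/8}$. By Cauchy--Schwarz, the true probability is at most $C\sqrt H\,e^{-\nu L^2/4}$. There are $O(H^\alpha)$ pieces, so the event occurs in none of them, with probability $1-o(1)$.

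\emph{Quiet times.} On a subinterval of length at most $L^6$, let $\chi_0$ be the initial value of $\chi$. By Eq.~\eqref{eq:X},
\begin{equation}\label{eq:G}
\frac d{dt}\Big[\frac m2\dot X^2+\Phi_{\chi_0}(X)\Big]=-\gamma\dot X^2+(\chi-\chi_0)\dot X\le-\frac\gamma2\dot X^2+\frac2{\gamma H}.
\end{equation}
The bracket is initially bounded and is bounded below, so $\int\dot X^2\le C$ over the subinterval.

Call a piece calm if $\int\dot X^2\le L^{-3}$ over it. Among any $\lfloor L^4\rfloor$ consecutive pieces, at most $CL^3$ are not calm. On a calm piece $X$ varies by at most $L^{-1/2}$, and so $Z$ varies by $o(1)$. Integrating Eq.~\eqref{eq:X} over the piece shows that $\Phi'_\chi(X)=o(1)$ throughout it. If $m>0$, then $\ddot X$ is bounded, and so $\dot X=o(1)$ there too. Every piece contains a time at which $X$ is in a cell. Choosing one such time in each calm piece gives (b).

\emph{Confinement.} Integrating Eq.~\eqref{eq:G} from $t_j$ gives the inequality in (c). On a cell, $\Phi''\ge1$. So if $X$ reaches an endpoint $e$ of the cell of $p$, then
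\[
o(1)\ge\Phi(e)-\Phi(p)\ge\Phi'(p)(e-p)+\tfrac12(e-p)^2 .
\]
Since $\Phi'(p)=o(1)$, this forces $e-p=o(1)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}(a).}
Let $t$ be large and $R=2\ln(1/\delta)$. Apply Lemma~\ref{lem:quiet} with $I=[t-2R/\ve,t]$ and $F=1/(4\delta)$. Let $\mathcal G$ be the event on which $\max_I|f|\le F$ and its conclusions hold. By Lemma~\ref{lem:noise}(b),
\begin{equation}\label{eq:bad}
P(\mathcal G^c)\le CR\,\delta^\alpha+o(1),
\end{equation}
with $C$ independent of $\delta$.

At the left end of a cell $\varphi'=-1/\delta$, and near its right end $\varphi'=\delta$. On $\mathcal G$, Lemma~\ref{lem:quiet} therefore gives three rules for a quiet time $t_j$ and the gap that follows it.
\begin{enumerate}
\item[(i)] $X(t_j)\ge\chi(t_j)-\delta-o(1)$.
\item[(ii)] The mass leaves its cell backward only if $Z-f=1/\delta+o(1)$ at $t_j$.
\item[(iii)] It leaves forward only if $Z-f=-\delta+o(1)$ at $t_j$. In that case $X\le\chi(t_j)+2\delta$ during the gap.
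\end{enumerate}
The last bound holds because $\varphi$ has depth at most $\delta^2$, so that (c) gives $[X-\chi(t_j)]^2\le3\delta^2+o(1)$.

\emph{Recovery from the past.} Some quiet time $t_*$ in the first half of $I$ has $Z(t_*)\le1/(4\delta)$. Otherwise $Z-f>0$ at all those quiet times, and by (iii) $X$ would advance by at most $\delta$ between the first and the last of them. Meanwhile, by (b), $Y$ would grow by $\ve\int Z\ge R/(4\delta)-o(1)$. Then $Z=X-Y$ would end below $C_0/\delta+\delta-R/(4\delta)+o(1)$. This is negative for small $\delta$, a contradiction. By (i) we also have $|Z(t_*)|\le1/\delta$.

\emph{The mass follows the running maximum.} For $s\ge t_*$ define
\begin{align*}
D(s)&=\max\Big\{X(t_*),\ \max_{t_*\le u\le s}\chi(u)\Big\},\\
\Pi(s)&=\max\Big\{e^{-\ve(s-t_*)}Z(t_*),\ \max_{t_*\le u\le s}e^{-\ve(s-u)}f(u)\Big\}.
\end{align*}
Let $n_j\delta$ be the left end of the cell occupied at $t_j$. By (iii) and induction, $n_j\delta\le D(t_j)+2\delta$, and $X\le D+3\delta$ at all times.

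As long as the condition in (ii) has not been met, $n_j$ does not decrease, and $X\ge n_j\delta$ during the $j$th gap. By (i), $n_j\delta\ge\chi(t_i)-2\delta-o(1)$ for all quiet times $t_i\in[t_*,t_j]$. Also $n_j\delta\ge X(t_*)-\delta$. Up to and including the first quiet time that meets the condition in (ii), we thus have
\begin{equation}\label{eq:D}
|X-D|\le3\delta .
\end{equation}

\emph{The voltage follows the peaks.} Set $\kappa(s)=\ve\int_{t_*}^se^{\ve u}(D-X)\,du$ and $N=e^{\ve s}(D-Y)-\kappa$. Since $\dot Y=\ve(X-Y)$, we have $dN=e^{\ve s}dD$. So $N$ is nondecreasing, it is at least $e^{\ve s}f-\kappa$, and it increases only when these two are equal. As in Skorokhod's reflection lemma, it follows that
\[
N(s)=\max\Big\{e^{\ve t_*}Z(t_*),\ \max_{t_*\le u\le s}\big[e^{\ve u}f(u)-\kappa(u)\big]\Big\}.
\]
By Eq.~\eqref{eq:D}, $e^{-\ve s}|\kappa(s)-\kappa(u)|\le3\delta$ for $u\le s$. Hence $|D-Y-\Pi|\le3\delta$, and
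\begin{equation}\label{eq:Pi}
|Z-\Pi|\le6\delta .
\end{equation}
Now $\Pi\le1/(4\delta)$, so $Z-f\le1/(2\delta)+6\delta$. For small $\delta$ the condition in (ii) is therefore never met, and Eq.~\eqref{eq:Pi} holds up to time $t$.

\emph{Mean square error.} Since $t-t_*\ge R/\ve$ and $e^{-R}=\delta^2$, on $\mathcal G$ we obtain
\[
|Z(t)-M(t)/H|\le7\delta+\delta^2M(t-R/\ve)/H .
\]
For small $\delta$, the right-hand side has rms value at most $8\delta$.

It remains to treat $\mathcal G^c$. Equation~\eqref{eq:lin} gives $|Z|\le C/\delta+|\Vf|/H$. By Lemma~\ref{lem:noise}(c), the event $M>H/\delta$ contributes $O(\delta^{\alpha-2})+o(1)$ to $\langle M^2\rangle/H^2$. With Eq.~\eqref{eq:bad}, the contribution of $\mathcal G^c$ to the mean square error is at most $CR\delta^{\alpha-2}+o(1)$. Because $\alpha>4$, this is below $\delta^2$ when first $\delta$ and then $\ve$ are small. This proves the first estimate. The second follows from Lemma~\ref{lem:noise}(c). \qed

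\paragraph{Proof of Theorem~\ref{th:main}(b).}
The upper bounds follow from the linear response with $k=1/w$, since $|U'(x)-x/w|\le2H$.

For the lower bound take $w\le1/10$, and divide a late window $I$ of length $5/\ve$ into fifths. Consider the event that $|f|<1/4$ on $I$ except during two cycles. One of these lies in the second fifth and has $\min f\in(-3,-2)$. The other lies in the fourth fifth and has $\max f\in(2,3)$. By Lemma~\ref{lem:noise}(a), the probability of this event has a positive limit. We claim that on it, whenever the conclusions of Lemma~\ref{lem:quiet} hold with $F=3$,
\begin{equation}\label{eq:claim}
\ve\int_I|Z|\,dt>w/4 .
\end{equation}

Suppose not. Then $Y$ varies by at most $w/4$ on $I$. Some quiet time in the first fifth has $|Z|\le w/2$. At that time $|\varphi'(X)|<1$, so $|X|<3w$. Hence $|Y|<4w$ throughout $I$.

At quiet times $\varphi'(X)+X=\chi+o(1)$. On the right cell $\varphi'(X)+X\ge-1+w$. So at a quiet time next to the negative peak, where $\chi<-3/2$, the mass is in the left cell. By Lemma~\ref{lem:quiet}(c), it can leave only when $\chi=1-w+o(1)$. But $\chi<4w+1/4$ until the second exceptional cycle. Thus $X\le-w$ during the third fifth. In the same way, $X\ge w$ during the last fifth.

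The averages of $Z=X-Y$ over these two fifths then differ by at least $7w/4$. This implies Eq.~\eqref{eq:claim}, contrary to our supposition, and the claim follows. Taking expectations over successive windows gives $\Vr\ge cH$. \qed

\paragraph{Proof of Theorem~\ref{th:opt}.}
Let $m=0$, and suppose that every closed interval of length $\ell$ contains a point where $U'\ge F$. We claim that
\begin{equation}\label{eq:path}
V(t)\le\ell+\Pi_F(t),\qquad\Pi_F(t)=\max\Big\{e^{-\ve t}V(0)^+,\ \sup_{s\ge0}e^{-\ve s}[\eta(t-s)-F]^+\Big\}.
\end{equation}
If $V(t)>\Pi_F(t)$, let $t_0$ be the last earlier time with $V\le\Pi_F$. On $(t_0,t]$ we have $V>\eta-F$, so $\gamma\dot x=\eta-V-U'(x)<0$ wherever $U'\ge F$. The mass cannot cross such a point forward. Hence $x(t)-x(u)\le\ell$ for all $u\in[t_0,t]$. Solving $\dot V=\dot x-\ve V$ gives
\[
V(t)=e^{-\ve(t-t_0)}\big[V(t_0)+x(t)-x(t_0)\big]+\ve\int_{t_0}^te^{-\ve(t-u)}[x(t)-x(u)]\,du .
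\]
This is at most $e^{-\ve(t-t_0)}\Pi_F(t_0)+\ell\le\Pi_F(t)+\ell$, which proves Eq.~\eqref{eq:path}. A mirror bound holds for $-V$. Below we omit terms that vanish as $t\to\infty$.

(a) By the mean value theorem we may take $\ell=\sqrt{V_0}$ and $F=-\sqrt{V_0}$, in both directions. Hence
\begin{equation}\label{eq:depth}
|V|\le\bar M+2\sqrt{V_0},
\end{equation}
and Lemma~\ref{lem:noise}(c) applies.

(b) Let $F=\max U'\ge0$. Reflecting $x$ and $\eta$ if necessary, we may assume that $F\le-\min U'$. Put $N_\pm=\sup_{s\ge0}e^{-\ve s}[\pm\eta(t-s)-F]^+$. Equation~\eqref{eq:path} and its mirror give $\pm V\le N_\pm+\ell$. For $m=0$ the kernel $h$ is positive and $\int h\le1$, so Eq.~\eqref{eq:lin} also gives $-V\le F+|\Vf|$. Therefore
\[
|V|\le N_*+\ell+|\Vf|,\qquad N_*=\max\{N_+,\min(F,N_-)\}.
\]
Suppose that $N_*>yH$. If $yH\ge F$, then $M\ge N_+>yH$. If $yH<F$, then for some $s\ge0$
\[
|\eta(t-s)|>yH(1+e^{\ve s})\ge2yHe^{\ve s/2}.
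\]
In this case $\bar M'>2yH$, where $\bar M'$ is $\bar M$ with $\ve$ replaced by $\ve/2$. So, whatever the value of $F$,
\[
P(N_*>yH)\le\max\{P(M>yH),\,P(\bar M'>2yH)\}.
\]
By Lemma~\ref{lem:noise}(c), the two probabilities tend to $1-\exp(-y^{-\alpha})$ and $1-\exp(-2^{2-\alpha}y^{-\alpha})$. The first limit is the larger. The moment bound in that lemma allows dominated convergence, so $\langle N_*^2\rangle\le[\Theta^2+o(1)]H^2$ uniformly in $U$. Finally, the rms value of $\Vf$ is at most $\se=o(H)$. \qed

\medskip
Equation~\eqref{eq:depth} holds for any continuous forcing. For Gaussian noise ($q=1$), $S(y)$ grows as $e^{y^2/2}/y$, and the argument of Lemma~\ref{lem:noise}(b) gives $\langle\bar M^2\rangle=O(\ln(1/\ve))$. An overdamped device of fixed depth can then gain at most a logarithm in power. In that setting the power law is due to the fat tail.

\section{Conclusions}

Large excursions pay off when the potential holds them. A Woods--Saxon well or a convex well does not, and its output stays below a fixed multiple of $\se$. A sawtooth behaves as a diode feeding the load capacitor. Its output obeys Eq.~\eqref{eq:main}, in which $q$ sets an exponent rather than merely a variance. A double well attains the same exponent. For every mass and damping, the gain over the earlier monostable designs grows without bound with $\tau_p/\tau$.

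These results have limits. They are asymptotic, the potential must be scaled to $H$, and we claim no numerical gain at $\tau_p/\tau=10^3$. The comparison is made at equal load: at fixed capacitance the power still decreases with $\tau_p$, as $\tau_p^{2/\alpha-1}$ instead of $\tau_p^{-1}$. In the sawtooth the mass drifts forward, which suits a rotor, whereas the double well keeps the rms stroke finite. Optimality is proved only for $m=0$ and for the classes in Theorem~\ref{th:opt}. Whether inertia or deeper potentials allow a larger exponent remains open.

\end{document}
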